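\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\TT{\mathbb{T}}
\def\cA{\mathcal{A}}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Projection volumes in higher dimensions and over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Huh, Micha\l ek, Wang and Wang proved that the Alexandrov--Fenchel inequality is the only constraint on the six projection areas of a convex body in $\RR^4$. We determine how far their theorem extends in the two directions they proposed:
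\begin{enumerate}[(1)]
\item For every $d\ge5$, the $d\times d$ Lorentzian matrix with entries $(i-j)^2$ is not a limit of matrices of codimension two projection volumes, even if mixed volumes are allowed.
\item We characterize the projection areas of rational polytopes in $\RR^4$. The answer is arithmetic: for example, $n(3,2,1,1,2,3)$ occurs exactly when $n$ is a congruent number.
\end{enumerate}
We also disprove their conjecture on universally pseudoeffective surface classes.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Heine \cite{Heine} and Shephard \cite{Shephard} that the Alexandrov--Fenchel inequality does not account for all relations among mixed volumes. Folkerts \cite{Folkerts} recently showed that, in general, no finite list of polynomial inequalities does. For coordinate projections, the work of Huang, Huh, Micha\l ek, Wang and Wang \cite{HHMWW} suggested a much simpler picture.

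Write $\pi_{ij}$ for the projection of $\RR^d$ that forgets the coordinates $i$ and $j$. A symmetric matrix is \emph{Lorentzian} if its entries are nonnegative and at most one of its eigenvalues is positive.

\begin{definition}
A $d\times d$ matrix $(p_{ij})$ with zero diagonal is a \emph{mixed projection matrix} if there are convex bodies $A_1,\dots,A_{d-2}\subseteq\RR^d$ with
\[
p_{ij}=\MV(\pi_{ij}A_1,\dots,\pi_{ij}A_{d-2})\ \ \text{for all $i\ne j$.}
\]
It is a \emph{projection matrix} if the bodies can be taken equal.
\end{definition}

Mixed projection matrices are Lorentzian. Conversely, by \cite[Theorem 1.4, Proposition 3.1]{HHMWW}, every $4\times4$ Lorentzian matrix with zero diagonal is a projection matrix. The corresponding set of vectors $\mathbf p=(p_{12},p_{13},p_{14},p_{23},p_{24},p_{34})$ is denoted $\Delta(\TT_2)$. It consists of the nonnegative $\mathbf p$ for which $\sqrt{p_{12}p_{34}}$, $\sqrt{p_{13}p_{24}}$, $\sqrt{p_{14}p_{23}}$ satisfy the triangle inequalities.

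\begin{question}\label{q:dim}
For which $d$ is every $d\times d$ Lorentzian matrix with zero diagonal a limit of projection matrices, or at least of mixed projection matrices?
\end{question}

\begin{question}\label{q:rat}
Which points of $\Delta(\TT_2)$ are the projection areas of a rational polytope?
\end{question}

We answer Question~\ref{q:dim} in Corollary~\ref{cor:range} and Question~\ref{q:rat} in Theorem~\ref{thm:rational}.

Conjecture 1.9 of \cite{HHMWW} predicts that every Lorentzian matrix with zero diagonal is a projection matrix, and a weaker conjecture there predicts that it is a mixed projection matrix. As reported in \cite[footnote to Conjecture 1.6]{Huh}, Zhang and Zhao found a $5\times5$ counterexample to the first statement. Their matrix has a zero row, and Shouda Wang observed that it is a limit of projection matrices. Whether every $5\times5$ Lorentzian matrix with zero diagonal is such a limit is posed there as an open problem. We disprove all of these versions at once.

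\begin{theorem}\label{thm:main}
Let $d\ge5$, and let $p$ be a $d\times d$ Lorentzian matrix of rank $3$ with zero diagonal and positive off-diagonal entries, for example $p_{ij}=(i-j)^2$. Then $p$ is not a limit of mixed projection matrices.
\end{theorem}

Boxes settle the case $d=3$, and the case $d=4$ was recalled above. We obtain the following.

\begin{corollary}\label{cor:range}
The following are equivalent for $d\ge3$.
\begin{enumerate}[(1)]
\item Every $d\times d$ Lorentzian matrix with zero diagonal is a projection matrix.
\item Every such matrix is a limit of mixed projection matrices.
\item $d\le4$.
\end{enumerate}
\end{corollary}

For $d\ge5$, the counterexamples have nonempty interior among symmetric matrices with zero diagonal. Indeed, for small $\epsilon>0$, the numbers $(i-j)^2+\epsilon$ are the squared edge lengths of a simplex, so they form a nonsingular Lorentzian matrix close to $((i-j)^2)$.

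There is also a consequence for homology classes. Up to a multiple, $((i-j)^2)$ is the class of an irreducible surface in $(\PP^1)^d$ \cite[Theorem 1.8]{HHMWW}. By Theorem~\ref{thm:main}, for $d\ge5$ it cannot be approximated by multiples of classes of surfaces cut out by $d-2$ general Laurent polynomials, whatever their Newton polytopes.

We turn to Question~\ref{q:rat}. It is conjectured in \cite[Section 1]{HHMWW} that every rational point of $\Delta(\TT_2)$ comes from a rational polytope, and the analogue for mixed areas of two rational polytopes is proved there. For a single polytope, an arithmetic obstruction appears on the boundary.

\begin{theorem}\label{thm:rational}
Let $\mathbf p$ be a rational point of $\Delta(\TT_2)$.
\begin{enumerate}[(1)]
\item If $\mathbf p$ is an interior point or has a zero entry, then $\mathbf p$ is the vector of projection areas of a rational polytope.
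\item Otherwise, after permuting and rationally rescaling the coordinates of $\RR^4$, we have $\mathbf p=(a+b,a,b,b,a,a+b)$ with $a,b>0$. This is the vector of projection areas of a rational polytope if and only if the curve
\[
y^2=x(x-a)(x-b)
\]
has a rational point with $y\ne0$.
\end{enumerate}
\end{theorem}

For $(a,b)=(2n,n)$, the curve is a translate of $y^2=x^3-n^2x$. Thus $n(3,2,1,1,2,3)$ comes from a rational polytope exactly when $n$ is the area of a right triangle with rational sides. This fails for $n=1,2$ by Fermat, and holds for $n=6$.

Our last result concerns the proposed extension of \cite[Theorem 1.8]{HHMWW} to all smooth complex projective varieties $X$. A class is \emph{realizable over $\RR$} if it is a limit of positive multiples of classes of irreducible subvarieties. It is \emph{universally pseudoeffective} if its pullback to every smooth projective variety over $X$ is pseudoeffective. The following disproves \cite[Conjecture 7.3]{HHMWW}.

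\begin{theorem}\label{thm:psef}
There are a smooth projective rational sevenfold $X$ and a universally pseudoeffective surface class $\eta$ on $X$ such that the form $\alpha\mapsto\int_\eta\alpha^2$ on $\mathrm H^{1,1}(X)_\RR$ has exactly one positive eigenvalue, but $\eta$ is not realizable over $\RR$.
\end{theorem}

The idea of constraining facet normals through equality in the Alexandrov--Fenchel inequality comes from \cite[Section 4]{HHMWW}. Shenfeld and van Handel \cite{SvH} determined the equality cases for polytopes. Limits force us to consider other bodies, for which a complete characterization is announced in the preprint \cite{AF}. We claim no novelty for the special case we need, Proposition~\ref{prop:kernel}, but we derive it from \cite{SvH} so that our proofs do not depend on \cite{AF}. We do not obtain a description of the set of projection matrices for $d\ge5$.

\subsection*{Notations}
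A convex body is a nonempty compact convex set, and $h_K$ is the support function of $K$. As in \cite{HHMWW}, areas and mixed volumes are normalized so that the standard simplex has volume $1$. We write $\vol$ for Lebesgue measure and $B$ for the unit ball. Mixed volumes and mixed area measures are extended multilinearly to differences of support functions. A \emph{piecewise linear function} is a difference of support functions of polytopes. We identify vectors with linear functions, and extend functions from a subspace by orthogonal projection.

\section{Mixed volumes and their kernels}\label{sec:kernel}

Let $V$ be a Euclidean space of dimension $m\ge2$, and let $\cA=(A_1,\dots,A_{m-2})$ be convex bodies in $V$. We normalize the mixed area measure $S$ so that
\[
Q(f,g):=\MV(f,g,\cA)=\int g\,dS(f,\cA).
\]
We write $f\equiv g$ if $Q(f-g,\cdot)=0$, or equivalently $S(f,\cA)=S(g,\cA)$. We use Minkowski's existence theorem and the following facts \cite[Theorems 5.1.8, 5.3.1, 7.3.1]{Schneider}.
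\begin{itemize}
\item \emph{Positivity.} $\MV(K_1,\dots,K_m)>0$ if and only if $\dim\sum_{k\in I}K_k\ge|I|$ for all $I$.
\item \emph{Product formula.} If $r$ of the $K_k$ lie in an $r$-dimensional subspace $L$, the mixed volume is the product of their mixed volume in $L$ and that of the projections of the others to $L^\perp$.
\item \emph{Alexandrov--Fenchel inequality.} If $Z$ is a convex body with $Q(Z,Z)>0$, then $Q$ is negative semidefinite on the $Q$-orthogonal complement of $Z$. In particular, $Q(f,Z)=Q(f,f)=0$ implies $f\equiv0$.
\end{itemize}

Suppose that the bodies $\cA_I=(A_k)_{k\in I}$ lie in a subspace $L$ of dimension $|I|+1$, and let $\sigma_I$ be their mixed area measure in $L$. Fubini's theorem applied to $\vol(K+\sum_{k\in I}t_kA_k)$ gives
\begin{equation}\label{eq:fubini}
\MV(K,\dots,K,\cA_I)=(\dim L^\perp+1)!\int_{L^\perp}\int h_{(K-y)\cap L}\,d\sigma_I\,dy,
\end{equation}
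where empty slices are omitted. By polarization in $K$, any mixed volume involving $\cA_I$ is the integral against $\sigma_I$ of a continuous function determined by the other bodies. Next, let $\phi_I$ be the mixed area measure in $L^\perp$ of the projections of the $A_k$ with $k\notin I$. For $\psi$ piecewise linear on $L$, the product formula reads
\begin{equation}\label{eq:product}
Q(\psi,f)=\int\psi\,d\sigma_I\cdot\int f\,d\phi_I.
\end{equation}

\begin{definition}
Let $L_I$ be the linear space parallel to the affine hull of $\sum_{k\in I}A_k$. We call $\cA$ \emph{essential} if $\dim L_I\ge|I|+1$ for all nonempty $I$. A \emph{block} is then a maximal nonempty $I$ with $\dim L_I=|I|+1$. We call $\cA$ \emph{tame} if it is essential and, for each block $I$, the bodies in $\cA_I$ are copies of a single polytope $T_I\subseteq L_I$.
\end{definition}

Blocks are the maximal critical sets of \cite{SvH}. They are pairwise disjoint by submodularity of dimension. For a block $I$, maximality and the positivity criterion show that $\supp\phi_I$ spans $L_I^\perp$. If $\cA$ is tame, let $R_I\subseteq L_I$ be the set of outer facet normals of $T_I$, scaled so that $\int\psi\,d\sigma_I=\sum_{\rho\in R_I}\psi(\rho)$.

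\begin{proposition}\label{prop:kernel}
Let $\cA$ be tame, and let $g\equiv0$ be piecewise linear. There are a linear function $\ell$ and, for each block $I$, a piecewise linear function $g_I$ on $L_I$ with $\sum_{\rho\in R_I}g_I(\rho)=0$, such that
\[
g=\ell+\sum_Ig_I\ \ \text{on $\supp S(K,\cA)$ for every convex body $K$.}
\]
\end{proposition}

We prove this by running the induction of \cite{SvH}, which combines a local Alexandrov--Fenchel inequality with projection and gluing, along a sequence of polytopes. Let $\cA^n\to\cA$ be tuples of polytopes with $A_k^n\supseteq A_k$ for all $k$, and $A_k^n=A_k$ for $k$ in a block. Let $Q_n$ be the corresponding forms. We call a sequence of piecewise linear functions $f_n$
\begin{itemize}
\item \emph{null} if $Q_n(f_n,f_n)\to0$ and $Q_n(f_n,K_n)\to0$, and
\item \emph{negligible} if $Q_n(|f_n|,K_n)\to0$,
\end{itemize}
for every bounded sequence of convex bodies $K_n$. Sums of negligible sequences are negligible.

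\begin{lemma}\label{lem:test}
Let $Z_n$ be a bounded sequence of convex bodies with $\liminf Q_n(Z_n,Z_n)>0$.
\begin{enumerate}[(1)]
\item If $Q_n(f_n,Z_n)\to0$ and $\liminf Q_n(f_n,f_n)\ge0$, then $f_n$ is null.
\item If $f_n$ is null and $Q_n(|f_n|,Z_n)\to0$, then $f_n$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), subtract multiples of $h_{Z_n}$ from $f_n$ and $h_{K_n}$ to make them orthogonal to $Z_n$. The first multiple tends to zero and the second is bounded. Now use negative semidefiniteness and the Cauchy--Schwarz inequality.

For (2), write $f=f^+-f^-$ with $f^\pm=\max(\pm f,0)$. The measure $S(f^+,\cA^n)$ is finitely supported. Its mass at $u$ is a mixed volume of faces in direction $u$, so it depends only on the germ of $f^+$ at $u$. Hence it vanishes where $f^->0$. This gives $Q_n(f^+,f^-)=0$, that is, $Q_n(|f|,|f|)=Q_n(f,f)$. Apply (1) to $|f_n|$.
\end{proof}

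\begin{lemma}\label{lem:stable}
If $\cA$ is tame and every $T_I$ is a simplex, then every null sequence is the sum of a sequence of linear functions and a negligible sequence.
\end{lemma}

\begin{proof}
We use induction on the number of indices that lie in no block.

Suppose there are none, so that $Q_n=Q$. Let $Z$ be a simple polytope whose normal fan refines those of the $A_k$, and let $E$ be the finite-dimensional space of functions linear on its cones. Write $f_n=e_n+e_n'$, where $e_n\in E$ and $e'_n$ vanishes on the rays of the fan. For $e\in E$, the measure $S(e,\cA)$ is supported on these rays. Thus $e_n'$ and $|e'_n|$ are orthogonal to $E$, and $Q(e_n',e_n')\le0$. By Lemma~\ref{lem:test}, first $e_n$ and then $e'_n$ is null, and $e'_n$ is negligible. The distance from $e_n$ to the radical of $Q|_E$ tends to zero. So it suffices to show that each $e\in E$ with $e\equiv0$ satisfies $|e-\ell|\equiv0$ for some linear $\ell$.

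For $m=2$, this is the uniqueness in Minkowski's theorem. For $m\ge3$, we use \cite[Theorem 2.13, Lemma 2.4]{SvH} in the following form:\footnote{The cited theorem allows a dilation of one of the two bodies whose support functions have difference $e$. Integration against $S(B,\cA)$ shows that the factor is $1$.}
\begin{quote}
\emph{If the $A_k$ are polytopes and $e\equiv0$, there are a linear $\ell$ and finitely many pairs of convex bodies $(M,N)$, not translates of each other, with $Q(M,N)=0$ and $Q(M,B)=Q(N,B)$, such that $e=\ell+\sum(h_M-h_N)$ on the support of every $S(K,\cA)$.}
\end{quote}
By positivity, the two bodies of such a pair can be translated into $L_I$ for some block $I$. By \eqref{eq:product}, $\psi=h_M-h_N$ then sums to zero over $R_I$. As $T_I$ is a simplex, $\psi$ agrees on $R_I$ with some $\ell'\in L_I$, and \eqref{eq:product} gives $|\psi-\ell'|\equiv0$. This proves the base case.

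Now suppose that $1$ lies in no block, and set $\cA'=(A_2,\dots,A_{m-2})$. Then $\dim L_{J\cup\{1\}}\ge|J|+3$ whenever $1\notin J$. Translate so that $0\in A_1$, choose general points $w_1,w_2\in A_1$, and put $D_j=[0,w_j]$. Projection along $w_j$ lowers $\dim L_J$ only if $A_1\subseteq L_J$. Hence the projection of $\cA'$ to $w_j^\perp$ is tame with the same blocks, and its polytopes $T_I$ are simplices. Moreover, $\dim(L_J+\RR w_1+\RR w_2)\ge|J|+3$ for nonempty $J$ not containing $1$, so
\begin{equation}\label{eq:norm}
\MV([-x,x],D_1,D_2,\cA')>0\ \ \text{for all $x\notin\RR w_1+\RR w_2$.}
\end{equation}
In particular, $\MV(A_1,D_1,D_2,\cA')>0$. By monotonicity, this provides the lower bounds needed in the applications of Lemma~\ref{lem:test} below.

Let $f_n$ be null. Adding a sufficiently small polytope to each $A_1^n$ keeps $f_n$ null and only strengthens the conclusion. We may therefore assume that $C_n=A_1^n$ is simple, that it has $0$ in its interior, and that $f_n$ and the support functions of all $A_k^n$ and $D_j$ are linear on the cones of its normal fan. We now suppress $n$ from the notation, so that $Q$ and $\cA'$ refer to the approximating polytopes.

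Let $E$ be the space of functions linear on these cones. Let $h=h_C$ and $\omega=S(C,C,\cA')$, and let $R$ be the finite support of $\omega$. For $e,e'\in E$, the measure $S(e,e',\cA')$ is supported on $R$. Thus $Q|_E$ descends to $\RR^R$, where
\[
Q(e,e')=\langle\mathsf De,e'\rangle,\qquad
\langle e,e'\rangle:=\sum_R\frac{\omega}{h}\,ee',\qquad
\mathsf De:=\frac h\omega\,S(e,C,\cA').
\]
The operator $\mathsf D$ is self-adjoint, fixes $h$, and is nonpositive on $h^\perp$. Write $f=th+f'+f''$ in $E$, where the restrictions of $f'$ and $f''$ to $R$ are sums of eigenvectors with eigenvalues in $[-1,0]$ and $(-\infty,-1)$, respectively. Then $t\to0$, so $th$ is negligible. The numbers $Q(f',f')$ and $Q(f'',f'')$ are nonpositive and their sum tends to zero, so $f'$ and $f''$ are null. The sequence $f''$ is negligible, because
\[
Q(|f''|,C)^2=\langle|f''|,h\rangle^2\le\langle f'',f''\rangle\langle h,h\rangle\le-Q(f'',f'')\,Q(C,C)\to0.
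\]

It remains to treat $f'$. The Alexandrov--Fenchel inequality for the faces in each direction $u\in R$ says that
\[
N:=S(f',C,\cA')^2/\omega-S(f',f',\cA')\ge0\ \ \text{on $R$.}
\]
Since $0\le h_{D_j}\le h$, we have
\[
-\MV(f',f',D_j,\cA')\le\sum_Rh_{D_j}N\le\sum_RhN
=\langle\mathsf Df',\mathsf Df'\rangle-Q(f',f')\le-2Q(f',f').
\]
The right side tends to zero, as does $\MV(f',C,D_j,\cA')=Q(f',D_j)$. So the restriction of $f'$ to $w_j^\perp$ is null for the projection of $\cA'$. By induction, there are sequences of linear functions $\ell_1,\ell_2$ with
\[
\MV(|f'-\ell_j|,K,D_j,\cA')\to0\ \ \text{for every bounded sequence $K$.}
\]
It follows that $\MV(|\ell_1-\ell_2|,D_1,D_2,\cA')\to0$. By \eqref{eq:norm} and monotonicity, the distance from $\ell_1-\ell_2$ to $\RR w_1+\RR w_2$ tends to zero. We are free to add multiples of $w_j$ to $\ell_j$, so we may assume $\ell_1-\ell_2\to0$. Taking $K=C$ gives $Q(|f'-\ell_1|,D_1+D_2)\to0$. By Lemma~\ref{lem:test}, $f'-\ell_1$ is negligible.
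\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Suppose first that all $T_I$ are simplices. The constant sequence $g$ is null, so $g-\ell_n$ is negligible for some linear $\ell_n$. Then $Q(|\ell_n|,B)\le Q_n(|\ell_n|,B)$ is bounded. Since $\cA$ is essential, $\ell\mapsto Q(|\ell|,B)$ is a norm, so a subsequence of $\ell_n$ has a limit $\ell$. We get $|g-\ell|\equiv0$, as required.

In general, for each block choose an orthogonal sum $L_I\oplus Y_I$ of dimension $|R_I|-1$, together with vectors $y_\rho\in Y_I$ such that the $\rho+y_\rho$ span $L_I\oplus Y_I$ and sum to zero. These are the scaled facet normals of a simplex. Replace the $|I|$ copies of $T_I$ by $|R_I|-2$ copies of this simplex. The number $\dim L_J-|J|$ is unchanged for sets $J$ that split no block. Hence the new tuple in $V\oplus\bigoplus_IY_I$ is tame, and its blocks correspond to those of $\cA$. Applying \eqref{eq:fubini} one block at a time, we see that its form restricts to $Q$ on bodies in $V$.

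By the first case, $|g-\ell-\sum_Iy_I|\equiv0$ for some $\ell\in V$ and $y_I\in Y_I$. Choose $g_I$ on $L_I$ with $g_I(\rho)=\langle y_I,y_\rho\rangle$. These values sum to zero, and $|g_I-y_I|\equiv0$ by \eqref{eq:product}. Therefore $|g-\ell-\sum_Ig_I|\equiv0$.
\end{proof}

\section{Projections in dimension at least five}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The rank condition will split the area measures of the hyperplane projections into $d$ pieces arranged in a cycle. Proposition~\ref{prop:kernel} will then force too many relations among the pieces.

We first replace the limit by an exact realization, at the price of allowing linearly dependent directions. Compactness arguments of this kind go back to \cite{Shephard}, and Carath\'eodory's theorem is used similarly in the plane in \cite[Section 7]{AS}.

\begin{lemma}\label{lem:compact}
Let $p\ne0$ be a limit of $d\times d$ mixed projection matrices. There are a Euclidean space $V$ of dimension $m\le d$, a tame tuple $\cA$ in $V$, and $v_1,\dots,v_d\in V$ such that $p_{ij}=Q([-v_i,v_i],[-v_j,v_j])$ for all $i,j$.
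\end{lemma}

\begin{proof}
Apart from tameness, each term of the sequence has such a presentation, with $v_i=\mathbf e_i/2$. Let $P=\sum_i[-v_i,v_i]$, so that $\MV(\cA,P,P)\to\sum_{i,j}p_{ij}>0$. We apply the following inequality of Gurvits \cite{Gurvits} to $(\cA,P,P)$:
\begin{quote}
\emph{For convex bodies $K_1,\dots,K_d\subseteq\RR^d$, the infimum of $\vol(\sum t_kK_k)$ over positive $t_k$ with product $1$ is at most $\frac{d^d}{d!}\MV(K_1,\dots,K_d)$.}
\end{quote}
For nearly optimal $t_k$, replace $A_k$ by $t_kA_k$ and $v_i$ by $\sqrt{t_{d-1}t_d}\,v_i$. The matrices do not change, and the full-dimensional bodies $P+\sum A_k$ now have bounded volume. By John's theorem, they become uniformly bounded after translations and volume-preserving linear maps. Blaschke's selection theorem then gives a presentation of $p$ itself in $\RR^d$.

Take a presentation with $m$ minimal. If $\dim L_I\le|I|$ for some nonempty $I$, then equality holds because $p\ne0$, and the product formula gives a presentation in $L_I^\perp$. Thus $\cA$ is essential.

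Let $I$ be a block, and translate its bodies into $L_I$. By \eqref{eq:fubini}, the $p_{ij}$ are integrals of continuous functions against $\sigma_I$. Carath\'eodory's theorem gives a finitely supported positive measure with the same integrals of these functions and of all linear and quadratic forms. Like $\sigma_I$, it has barycenter zero and its support spans $L_I$. So it is the area measure of a full-dimensional polytope $T_I\subseteq L_I$. Replacing $\cA_I$ by copies of $T_I$ keeps $\cA$ essential and changes neither $p$ nor the blocks. We do this for each block in turn.
\end{proof}

For the rest of the section, suppose that $p$ contradicts Theorem~\ref{thm:main}, and fix a presentation as in Lemma~\ref{lem:compact}. The matrix $p$ is the Gram matrix of pairwise nonproportional isotropic vectors in a space of signature $(1,2)$. After parametrizing the isotropic conic, and reordering and rescaling the $v_i$, we may assume
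\[
p_{ij}=(x_i-x_j)^2,\qquad x_1<\dots<x_d.
\]
Indices are read modulo $d$. We put
\[
u_i=\langle u,v_i\rangle,\qquad h_i(u)=|u_i|,\qquad\mu_i=S(h_i,\cA),\qquad W=\operatorname{span}(v_1,\dots,v_d).
\]
The measure $\mu_i$ is supported on $\{u_i=0\}$. Let $\Lambda\subseteq\RR^d$ be the kernel of $p$. It has dimension $d-3$, and consists of the $\lambda$ with $\sum\lambda_iq(x_i)=0$ for all polynomials $q$ of degree at most $2$. For $\lambda\in\Lambda$, the function $g_\lambda=\sum\lambda_ih_i$ is orthogonal to every $h_j$, so $g_\lambda\equiv0$.

The polynomials of degree at most $2$ that are nonnegative at all $x_i$ form a cone over a $d$-gon. Its extreme rays, in cyclic order, are generated by
\[
q_k=(x-x_k)(x-x_{k+1})\ \ (1\le k<d),\qquad q_d=(x-x_1)(x_d-x).
\]
Let $U_k=\{u\in V: u_i=0\text{ for all }i\ne k,k+1\}$.

\begin{lemma}\label{lem:split}
There are positive measures $\nu_k$ supported on $U_k$ with $\mu_i=\sum_kq_k(x_i)\nu_k$ for all $i$. They satisfy
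\[
\int u\,d\nu_k\in W^\perp,\qquad\int h_k\,d\nu_k>0,\qquad\int h_{k+1}\,d\nu_k>0.
\]
Any $d-1$ of the $v_i$ are linearly independent, so $\dim W^\perp\le1$.
\end{lemma}

\begin{proof}
Let $\mu=\sum\mu_i$. We have $\sum\lambda_i\mu_i=0$ for all $\lambda\in\Lambda$. So at almost every $u$, the densities $d\mu_i/d\mu$ are the values at the $x_i$ of a polynomial in the cone above. Write it measurably as $\sum\beta_k(u)q_k$ with $\beta_k\ge0$, and set $\nu_k=\beta_k\mu$. Since $q_k(x_i)\nu_k\le\mu_i$ and $q_k(x_i)>0$ for $i\ne k,k+1$, the measure $\nu_k$ is supported on $U_k$.

Integrating $u_j$ and $h_j$ against all the $\mu_i$ gives the polynomial identities
\begin{align*}
q_{j-1}\int u_j\,d\nu_{j-1}+q_j\int u_j\,d\nu_j&=0,\\
q_{j-1}\int h_j\,d\nu_{j-1}+q_j\int h_j\,d\nu_j&=(x-x_j)^2.
\end{align*}
No two of $q_{j-1},q_j,(x-x_j)^2$ are proportional. So both integrals in the first line vanish, and both in the second are positive.

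Finally, if $\sum r_jv_j=0$, then $r_ku_k+r_{k+1}u_{k+1}=0$ on $\supp\nu_k$. Hence $r_k=0$ implies $r_{k+1}=0$, and a nonzero relation has full support.
\end{proof}

The next lemma is immediate from Proposition~\ref{prop:kernel} when there are no blocks. Its content is that blocks contribute nothing.

\begin{lemma}\label{lem:key}
If a real linear combination $\nu=\sum\alpha_k\nu_k$ satisfies $\int u\,d\nu=0$, then $\int g_\lambda\,d\nu=0$ for every $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:kernel} to $g_\lambda$. It suffices to show $\int g_I\,d\nu=0$ for each block $I$. Fix $I$, write $L,R,\phi$ for $L_I,R_I,\phi_I$, and put $f_i=\int h_i\,d\phi$.

By \eqref{eq:product}, $\int\psi\,d\mu_i=f_i\sum_R\psi(\rho)$ for all piecewise linear $\psi$ on $L$. So the support of each $\nu_k$ projects into the rays spanned by $R$, and there are numbers $c_k(\rho)\ge0$ with
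\[
\int\psi\,d\nu_k=\sum_{\rho\in R}c_k(\rho)\psi(\rho),\qquad\sum_kc_k(\rho)q_k(x_i)=f_i.
\]
In particular, the polynomial $f=\sum_kc_k(\rho)q_k$ does not depend on $\rho$. If some $f_i$ vanishes, then the vector $c(\rho)$ is supported on $\{i-1,i\}$ and hence is independent of $\rho$. In that case $\int g_I\,d\nu=0$, because $g_I$ sums to zero over $R$. We may thus assume that all $f_i$ are positive.

Call $s\in\RR^R$ \emph{balanced} if $\sum s_\rho\rho=0$, and put $t_\lambda(s)=\sum s_\rho g_I(\rho)$. Constant weights are balanced and satisfy $t_\lambda=0$. We must show that $t_\lambda(s^\nu)=0$ for the balanced weight $s^\nu_\rho=\sum_k\alpha_kc_k(\rho)$.

Suppose that $0\le s<1$ is balanced, and that its support is either all of $R$ or a pair of vectors with opposite directions. Then $s$ describes the area measure of a polytope in $L$, of codimension $0$ or $1$ respectively. Substitute it for $T_I$ to obtain a form $Q^s$ and measures $\mu_i^s$. By \eqref{eq:fubini}, we have $Q=Q^s+Q^{1-s}$. Thus $\mu_i^s\le\mu_i$, and the formula of Proposition~\ref{prop:kernel} holds on the supports of the measures of the new tuple. Applying \eqref{eq:product} to each of its terms gives
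\begin{equation}\label{eq:t}
\sum_i\lambda_i\mu_i^s=t_\lambda(s)\,\phi.
\end{equation}
The left side is supported on $U=\bigcup_kU_k$. If $\supp\phi\not\subseteq U$, then $t_\lambda(s)=0$ for all balanced $0<s<1$, hence for all balanced $s$, and we are done.

Suppose now that $\supp\phi\subseteq U$. Since $\supp\phi$ spans $L^\perp$, the space
\[
\hat L=\Big\{r\in\RR^d:\sum r_jv_j\in L\Big\}
\]
is cut out by the equations $r_ku_k+r_{k+1}u_{k+1}=0$ for $u\in U_k\cap\supp\phi$. So it has a basis whose supports $J$ are disjoint cyclic intervals, and consecutive elements of each $J$ are linked by an equation with $u_ku_{k+1}\ne0$. There are at least two intervals, since $\dim\hat L\ge d-m+\dim L\ge2$. The corresponding vectors $w_J=\sum_{j\in J}r_jv_j$ span $L\cap W$, and they are nonzero by Lemma~\ref{lem:split}.

Let $J=\{a,\dots,b\}$ and $J'$ be distinct intervals. Take $\rho,\rho'\in R$ with $\langle\rho,w_J\rangle\ne0$ and $\langle\rho',w_{J'}\rangle\ne0$; these exist because $R$ spans $L$. If $c_k(\rho)>0$, then $\rho$ is the projection of a vector in $U_k$, so $\{k,k+1\}$ meets $J$. Thus $c(\rho)$ is supported on the arc $\{a-1,\dots,b\}$, and likewise $c(\rho')$ is supported on the arc $\{b,\dots,a-1\}$. The plane spanned by $q_{a-1}$ and $q_b$ strictly separates the remaining $q_k$ of the two arcs. As $c(\rho)$ and $c(\rho')$ both represent $f$, they are supported on the \emph{ends} $a-1,b$ of $J$, and they are equal.

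It follows that $c(\rho)$ is the same nonzero vector for all $\rho\notin(L\cap W)^\perp$, and that all the intervals have a common end. The subspace $L\cap W$ has codimension at most $1$ in $L$. So either $s^\nu$ is constant and we are done, or $L\cap W$ is a hyperplane in $L$ and $s^\nu$ differs from a constant by a multiple of a balanced weight $0\le s<1$ whose support consists of the two normals to this hyperplane. It remains to prove $t_\lambda(s)=0$ for this $s$.

In this case $W\ne V$, so the $v_j$ satisfy a linear relation. It has full support and lies in $\hat L$, so the intervals cover $\ZZ/d$. Having a common end, they are two in number, and one has at least three elements. Relabel cyclically so that it is $J=\{1,2,3,\dots,b\}$.

The polytope substituted for $T_I$ is full-dimensional in $L\cap W$. Hence the $\mu_i^s$, like $\phi$, are supported on $U\cap w_J^\perp$. On this set, $u_1\ne0$ implies $|r_1u_1|=|r_2u_2|$, and $u_1=0\ne u_2$ implies $u_3\ne0$. So the function $e=|r_2|h_2-|r_1|h_1$ is nonnegative there, and it is positive exactly where $u_2u_3\ne0$. Therefore
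\[
Q^s(h_1,h_2)=0,\qquad Q^s(e,h_3)=0,\qquad\int e\,d\phi>0.
\]
From here on, $\equiv$ refers to $Q^s$. By \eqref{eq:product}, the support function $F$ of a suitable segment in $L$ satisfies $Q^s(F,\cdot)=\int\cdot\,d\phi$. Put $H=h_1/f_1$, so that $Q^s(H,F)=1$. If $Q^s(h_1,h_j)=0$, then $h_j-f_jH$ is isotropic and orthogonal to $H+F$, so $h_j\equiv f_jH$. This applies to $j=2$. It gives $e\equiv(\int e\,d\phi)H$, so it applies to $j=3$ as well.

Let $i\ge4$, and let $\lambda\in\Lambda$ have support $\{1,2,3,i\}$. Since $\sum\lambda_jf_j=0$, equation \eqref{eq:t} becomes
\[
\lambda_ih_i\equiv t_\lambda(s)F+\lambda_if_iH.
\]
Taking $Q^s$-squares gives $t_\lambda(s)\lambda_if_i=0$, so $t_\lambda(s)=0$. These $\lambda$ span $\Lambda$, and $t_\lambda(s)$ is linear in $\lambda$ by \eqref{eq:t}. Hence $t_\lambda(s)=0$ for every $\lambda\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
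Consider the linear functionals on $\Lambda$ given by
\[
n_k(\lambda)=\int g_\lambda\,d\nu_k=\lambda_k\int h_k\,d\nu_k+\lambda_{k+1}\int h_{k+1}\,d\nu_k.
\]
By Lemma~\ref{lem:key}, they satisfy every linear relation satisfied by the vectors $\int u\,d\nu_k\in W^\perp$. So they span a space of dimension at most $1$. On their common kernel, each $\lambda_{k+1}$ is a fixed negative multiple of $\lambda_k$. This kernel therefore has dimension at most $1$, and it is zero when $d$ is odd. We conclude that $d-3\le2$ if $d$ is even, and $d-3\le1$ if $d$ is odd. Both contradict $d\ge5$.
\end{proof}

\section{Realizing $\Delta(\TT_2)$ by rational polytopes}\label{sec:rational}

For a polytope $A\subseteq\RR^4$, let $P_{ij}$ be its projection \emph{onto} the $(x_i,x_j)$-plane, and let $|P_{ij}|$ be its normalized area. Indices are read modulo $4$. After exchanging two coordinates, the condition on $A$ in Theorem~\ref{thm:rational}(2) is
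\begin{equation}\label{eq:areas}
|P_{12}|=|P_{34}|=a,\qquad|P_{23}|=|P_{14}|=b,\qquad|P_{13}|=|P_{24}|=a+b.
\end{equation}
We show that this is equivalent to Euler's problem of concordant forms.

\begin{proposition}\label{prop:concordant}
Let $a,b\in\QQ_{>0}$. Some rational polytope satisfies \eqref{eq:areas} if and only if $w^2-a$ and $w^2-b$ are both squares in $\QQ$ for some $w\in\QQ$.
\end{proposition}

\begin{proof}[Proof of sufficiency]
Write $a=4(r^2-\sigma^2)$ and $b=4(r^2-\tau^2)$ with $r,\sigma,\tau$ rational and $r>0$. We use the sixteen facet normals found in \cite[Lemma 4.4]{HHMWW}. Define $A$, with matching signs in each inequality, by
\[
|x_1\pm x_2|\le r\pm\sigma,\quad|x_2\pm x_3|\le r\pm\tau,\quad|x_3\pm x_4|\le r\pm\sigma,\quad|x_4\pm x_1|\le r\pm\tau.
\]
These four conditions describe rectangles inscribed in $[-r,r]^2$, of areas $a,b,a,b$. Eliminating $x_2$ from the first two gives the octagon
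\[
|x_1|,|x_3|\le r,\qquad|x_1+x_3|\le2r-|\sigma-\tau|,\qquad|x_1-x_3|\le2r-|\sigma+\tau|.
\]
Eliminating $x_4$ from the last two gives the same octagon. Hence $P_{13}$ is this octagon, and the $P_{k,k+1}$ are the four rectangles. The octagon has area $8r^2-2(\sigma-\tau)^2-2(\sigma+\tau)^2=a+b$, and the same computation applies to $P_{24}$.
\end{proof}

\begin{proof}[Proof of necessity]
Every rational number is a difference of two squares, so assume $a\ne b$. Let $A$ be a rational polytope satisfying \eqref{eq:areas}. Take $\cA=(A,A)$, $h_i(u)=|u_i|/2$ and $\mu_i=S(h_i,\cA)$. Then $\mu_i$ is the area measure of the projection $\pi_iA$ that forgets $x_i$. The function $g=h_1-h_2+h_3-h_4$ is orthogonal to each $h_i$, so $\mu_1+\mu_3=\mu_2+\mu_4$. Therefore every vector in $\supp\mu_i$ has its nonzero coordinates in a pair $\{k,k+1\}$.

We first check that $\dim A=4$. The support of $\mu_1$ lies in $\{u_2u_4=0\}$, and it contains a vector with $u_2\ne0$ and one with $u_4\ne0$. So $\pi_1A$ is three-dimensional, as is every $\pi_iA$. If $A$ lay in a hyperplane with normal $n$, all $n_i$ would be nonzero. For a facet normal $u$ of $\pi_1A$, the vector $u-(u_i/n_i)n$ would be a facet normal of $\pi_iA$, and so would have two zero coordinates. This forces $u$ to be a multiple of $(0,n_2,n_3,0)$ or $(0,0,n_3,n_4)$, which is impossible because the facet normals of $\pi_1A$ span a three-dimensional space.

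By Proposition~\ref{prop:kernel}, $g$ agrees with a single linear function on all $\supp\mu_i$. So there are intervals $[\theta_k-1,\theta_k]$, with support functions $\gamma_k$, such that every facet normal of every $\pi_iA$ is \emph{good}: it is supported on some $\{k,k+1\}$ and satisfies $\gamma_k(u_k)=\gamma_{k+1}(u_{k+1})$. In particular,
\begin{equation}\label{eq:chain}
\pi_4A=\{(x_1,x_2,x_3):(x_1,x_2)\in P_{12},\ (x_2,x_3)\in P_{23}\},
\end{equation}
and cyclically. Projecting $\pi_4A$ shows that $P_{12}$ is defined by good inequalities and bounds on $x_2$. Projecting $\pi_3A$ shows that it is defined by good inequalities and bounds on $x_1$. Hence all edge normals of $P_{12}$ are good, and likewise for each $P_{k,k+1}$.

If $\theta_k\notin[0,1]$, then $\gamma_k$ is bijective. There are then only two good directions in the $(k,k+1)$-plane, too few to bound a polygon. So all $\theta_k$ lie in $[0,1]$. Call $k$ \emph{degenerate} if $\theta_k\in\{0,1\}$, and note that reflecting $x_k$ replaces $\theta_k$ by $1-\theta_k$. There are three possible shapes for $P_{12}$.
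\begin{enumerate}[(i)]
\item Neither index is degenerate. Put $C_k=\{1/\theta_k,-1/(1-\theta_k)\}$. The good directions are the four points of $C_1\times C_2$. Any function on this set is a combination of $1,c_1,c_2,c_1c_2$, so after a translation the four supporting half-planes are
\[
c_1x_1+c_2x_2\le w+s_{12}c_1c_2,\qquad c_k\in C_k.
\]
The vertices are $(w/c_1,s_{12}c_1)$ and $(s_{12}c_2,w/c_2)$. The coordinate $x_k$ ranges over $w[\theta_k-1,\theta_k]$, and
\[
|P_{12}|=w^2-\frac{s_{12}^2}{\theta_1(1-\theta_1)\theta_2(1-\theta_2)}.
\]
\item Exactly one index is degenerate, say $\theta_1=1$. Then $P_{12}$ is a translate of the triangle given by $x_1\ge0$ and $x_1+c_2x_2\le w$ for $c_2\in C_2$. Its area is $w^2$.
\item Both are degenerate, say $\theta_1=0$ and $\theta_2=1$. The good directions are $(-1,1)$ and those with $u_1\ge0\ge u_2$. After a translation, $P_{12}$ lies in the triangle $0\le x_2\le x_1\le w$ and contains its hypotenuse.
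\end{enumerate}
In each case, the bounding box of $P_{12}$ is a square of side $w$, and $|P_{12}|\le w^2$. So all four coordinate widths of $A$ equal one rational number $w$. Since $a\ne b$, we have $a+b<2w^2$, so $P_{13}$ is not its whole bounding square. It therefore has an edge normal with $u_1u_3\ne0$. Eliminating $x_2$ from \eqref{eq:chain} shows that this normal satisfies
\[
(\gamma_1(u_1),\gamma_3(u_3))=(\gamma_2(y),\gamma_2(-y))\ \ \text{for some $y\ne0$.}
\]
The same holds with $\gamma_4$ in place of $\gamma_2$. Hence $2$ is degenerate if and only if $4$ is, and similarly for $1$ and $3$.

If exactly two indices are degenerate, then (ii) gives $a=b$. Suppose all four are, and normalize so that $\theta_1=\theta_3=0$, $\theta_2=\theta_4=1$ and $A\subseteq[0,w]^4$. For $x_3\le x_1$, if some $x_2$ satisfies \eqref{eq:chain}, then by (iii) so does $x_2=x_3$. Thus $P_{13}\cap\{x_3\le x_1\}$ is a copy of $P_{12}$. For the same reason it is a copy of $P_{14}$, and again $a=b$.

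So no index is degenerate, and after translating $A$, all four polygons have the form (i). For $c_1\in C_1$ and $c_3\in C_3$, put
\[
\xi=w-c_1x_1,\qquad\zeta=w-c_3x_3,\qquad\delta=s_{12}c_1-s_{23}c_3.
\]
The functions $\xi,\zeta$ are nonnegative on the bounding square of $P_{13}$, and both vanish at one corner. Eliminating $x_2$ shows that $P_{13}$ is cut out of this square by the inequalities
\[
(1-\theta_2)\xi+\theta_2\zeta\ge\delta,\qquad\theta_2\xi+(1-\theta_2)\zeta\ge-\delta,
\]
for the four choices of $(c_1,c_3)$. If $\delta=0$, both are redundant. If $\delta\ne0$, one is redundant and the other removes the corner. The latter defines an edge, because $P_{13}$ meets all four sides of the square.

Eliminating $x_4$ describes the same edges, with $\theta_4$ and $\delta'=s_{14}c_1-s_{34}c_3$ in place of $\theta_2$ and $\delta$. Some corner is removed, so $\theta_4\in\{\theta_2,1-\theta_2\}$. After reflecting $x_4$, we may assume $\theta_4=\theta_2$. If $\theta_2\ne\frac12$, the slope of each edge determines the sign of $\delta$, so $\delta=\delta'$ at all four corners. Then $s_{12}=s_{14}$, and once more $a=b$. Hence $\theta_2=\frac12$, and by symmetry all $\theta_k$ equal $\frac12$.

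The translation of $A$ used above is therefore rational. The vertices listed in (i) show that $s_{12}$ and $s_{23}$ are rational, and we have $w^2-a=(4s_{12})^2$ and $w^2-b=(4s_{23})^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Suppose $\mathbf p$ has a zero entry. By \cite[Lemma 3.4]{HHMWW} and its proof, $\mathbf p$ is a rational multiple of the area vector of a rational triangle. Rescaling one edge of the triangle absorbs the multiple.

Suppose $\mathbf p$ is an interior point. Let $d_{ij}$ be the prescribed value of $|P_{ij}|$, and put $d_{ii}=0$. A real rescaling of the coordinates makes the $d_{ij}$ proportional to $\sqrt{p_{ij}p_{kl}}$, where $\{k,l\}$ is the complement of $\{i,j\}$ \cite[Lemma 3.5]{HHMWW}. After a nearby rational rescaling, $d_{ik}<d_{ij}+d_{jk}$ for all distinct $i,j,k$. For a large integer $N$, let $A$ be the convex hull of the six points
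\[
\pm N(1,1,1,1),\qquad y_k=\tfrac1{4N}(d_{k1},d_{k2},d_{k3},d_{k4})\quad(1\le k\le4).
\]
Among the $y_k$, the function $x_i-x_j$ has its unique maximum at $y_j$ and its unique minimum at $y_i$. So for large $N$, the polygon $P_{ij}$ is a quadrilateral with diagonals $2N(1,1)$ and $\frac{d_{ij}}{4N}(1,-1)$. Its normalized area is $d_{ij}$. This proves (1).

In the remaining case, the normal form in (2) follows from \cite[Lemma 3.9]{HHMWW}. If $a=b$, the curve has rational points with $y\ne0$, and Proposition~\ref{prop:concordant} gives a polytope. If $a\ne b$, the curve is elliptic. An affine rational point on it is twice a rational point exactly when $x$, $x-a$ and $x-b$ are all squares \cite[Theorem 4.2]{Knapp}. So the condition in Proposition~\ref{prop:concordant} says that some rational point is not killed by $2$, that is, has $y\ne0$.
\end{proof}

\section{Realizability in other varieties}\label{sec:psef}

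Babaee and Huh \cite{BH} used the Hodge index theorem to obstruct approximation by subvarieties. In our example, the obstruction becomes visible only on a double cover.

\begin{proof}[Proof of Theorem~\ref{thm:psef}]
Let $Y=(\PP^1)^{\ZZ/6}\times\PP^1$. Let $\iota$ be the involution that shifts the indices in $\ZZ/6$ by $3$ and acts by $z\mapsto-z$ on the last factor. Let $\beta:\tilde Y\to Y$ be the blowup of its fixed locus, and let $\kappa:\tilde Y\to X=\tilde Y/\iota$ be the quotient map. The fixed locus in $\tilde Y$ is the exceptional divisor, so $X$ is smooth. It is rational, being birational to the quotient of $\CC^7$ by a linear involution.

Let $\Theta_i\subseteq Y$ be a surface on which the coordinates $i$ and $i+1$ vary and the others are general constants. Put
\[
\theta=\sum_{i\in\ZZ/6}[\Theta_i],\qquad\eta=\tfrac12\kappa_*\beta^*\theta.
\]
Since $\theta$ is invariant, $\kappa^*\eta=\beta^*\theta$. This is a sum of products of basepoint-free divisor classes. Given a map $T\to X$ from a smooth projective variety, let $T'$ be a resolution of a component of $T\times_X\tilde Y$ that dominates $T$. The pullback of $\eta$ to $T'$ is effective, and it pushes forward to a positive multiple of the pullback to $T$. Thus $\eta$ is universally pseudoeffective.

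For $\alpha\in\mathrm H^{1,1}(X)_\RR$, the class $\kappa^*\alpha$ is a combination of exceptional divisors and the seven hyperplane classes. The coefficients $a_i$ of the first six hyperplane classes are subject only to $a_i=a_{i+3}$. The $\Theta_i$ avoid the fixed locus, so
\[
\int_\eta\alpha^2=\sum_{i\in\ZZ/6}a_ia_{i+1}=2(a_1a_2+a_2a_3+a_3a_1).
\]
This form has exactly one positive eigenvalue.

Suppose that $\eta$ is realizable over $\RR$. For an irreducible surface $S\subseteq X$, the class $\beta_*\kappa^*[S]$ is a positive multiple of $\sigma+\iota\sigma$, where $\sigma$ is the pushforward of a component of $\kappa^{-1}S$. The intersection matrix of the hyperplane classes on $\sigma$ is Lorentzian \cite[Corollary 2.2]{HHMWW}. The matrix of $\theta$ is the adjacency matrix of a hexagon and an isolated vertex, and it is therefore a limit of matrices $M_n+\iota M_n$ with $M_n$ Lorentzian. The $M_n$ are nonnegative, hence bounded, so the matrix of $\theta$ equals $M+\iota M$ for some Lorentzian $M$.

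The support of $M$ lies in the hexagon and contains an edge from each of the three pairs of opposite edges. Two of these three edges, say $ij$ and $kl$, are disjoint. The hexagon contains no $4$-cycle, so
\[
M_{ij}M_{kl}>0=M_{ik}M_{jl}=M_{il}M_{jk}.
\]
This violates the triangle inequality defining $\Delta(\TT_2)$. Hence a principal submatrix of $M$ is not Lorentzian, a contradiction.
\end{proof}

\end{document}
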